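\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\ve}{\mathbf}
\newcommand{\wt}{\widetilde}
\newcommand{\len}{\operatorname{len}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Narrow progressions in the primes via two majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
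Fix $k\ge3$. We show that any set of primes up to $X$ of positive relative density contains a $k$-term arithmetic progression with common difference at most $(\log X)^{k2^{k-3}}(\log\log X)^{O_k(1)}$. This replaces the factor $(\log X)^{\eps}$ in a recent theorem of Shao by a power of $\log\log X$. Using the quasipolynomial bound in Szemer\'edi's theorem, we obtain the same conclusion at relative density $\exp(-(\log\log\log X)^{c_k})$. The main tool is a transference theorem that uses two sieve majorants of different levels at once.
\end{abstract}
\maketitle

\section{Introduction}

Write $\CP$ for the primes and $[X]=\{1,\dots,X\}$. By the theorem of Green and Tao \cite{GT}, a subset of $\CP\cap[X]$ of fixed positive relative density contains a non-trivial $k$-term arithmetic progression ($k$-AP) when $X$ is large. Tao and Ziegler \cite{TZ} proved that its common difference can be bounded by a power of $\log X$. They showed that the exponent must be at least $k-1$, and conjectured that $k-1+o(1)$ is the truth. Shao obtained the exponent $(k-1)2^{k-2}$ in \cite{Shao17}, and recently \cite{Shao26} lowered it to $B+\eps$ for every fixed $\eps>0$, where
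\[
B=k2^{k-3}.
\]
We improve the latter theorem in both the common difference and the density.

\begin{theorem}[Narrow $k$-APs]\label{thm:main}
Fix $k\ge3$ and $\delta>0$, and put $C_k=50k^24^k$. For $X$ large in terms of $k$ and $\delta$, any $A\subset\CP\cap[X]$ with $|A|\ge\delta X/\log X$ contains a $k$-AP whose common difference satisfies
\[
1\le d\le(\log X)^{B}(\log\log X)^{C_k}.
\]
\end{theorem}

\begin{theorem}[Sparser sets]\label{thm:sparse}
For each $k\ge3$ there is $c_k>0$ such that the conclusion of Theorem \ref{thm:main} holds with $\delta=\exp(-(\log\log\log X)^{c_k})$, for all $X$ large in terms of $k$.
\end{theorem}

Theorem \ref{thm:sparse} uses the quasipolynomial Szemer\'edi theorem from the preprint \cite{OAI}. Theorem \ref{thm:main} is independent of that preprint. We have not been able to lower the exponent $B$ itself, and the conjecture of Tao and Ziegler remains open for every $k\ge3$.

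The argument of \cite{Shao26} bounds an operator norm by a sum over cycles of length $2m$, and yields the exponent $B(1+4/m)$. To lose only a power of $\log\log X$, the length $m$ must be almost as large as $\log\log X$. A sieve whose correlations can be computed along such cycles has a low level, so the primes have vanishing relative density in it. The usual dense model theorem is not accurate enough to absorb this loss.

We therefore use two majorants. A majorant $\omega$ of low level controls the long cycles. A majorant $\nu$, in which the primes are dense, supplies the dense model, and only boundedly many of its correlations are needed. In the following statement $G=\Z/N\Z$, $\Lambda$ is the normalized count of $k$-APs in $G$, and the two pseudorandomness conditions are those of Section \ref{sec:conditions}.

\begin{theorem}[Transference with two majorants]\label{thm:transfer}
Fix $k\ge3$ and $C_0\ge1$. Let $N$ be a large prime and $K=(\log N)^5$. Let $(\nu,\mu)$ be a modelling pair on $G$ with constant $C_0$, and let $\omega$ be a counting majorant of level $K^{-k2^{k+2}}$. If $0\le f\le\min(\nu,K\omega)$, then there is $g$ with $0\le g\le\mu$ and
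\[
|\E f-\E g|+|\Lambda(f)-\Lambda(g)|\ll_{k,C_0}(\log N)^{-2^{-k-1}}.
\]
\end{theorem}

The point is that the factor $K$ does not appear in the bound for $g$. In the application, $\mu$ sieves only by primes up to a power of $\log X$.

\subsection*{Related results}
For a random set of density $1/\log X$ the exponent $k-1$ is correct. This follows from the theorems of Conlon--Gowers and Schacht; see \cite[Proposition 2]{TZ}. With no restriction on the common difference, a density of the shape in Theorem \ref{thm:sparse} was reached by Ter\"av\"ainen and Wang \cite{TW}. The theorem of \cite{OAI} treats far sparser sets, but applied directly in short intervals it gives only $d\le\exp((\log\log X)^{O_k(1)})$.

Several of our ingredients come from earlier work. The reduction to a bilinear form and its estimation by a trace are Shao's \cite{Shao26}, who credits Pascadi with an earlier use of Schatten norms. Densification is due to Conlon, Fox and Zhao \cite{CFZ}. The duality proof of the dense model theorem is from \cite{Gowers,RTTV}, and models bounded only in $L^2$ go back to Helfgott and de Roton \cite{HdR}. Traces under limited independence are used for graph sparsification in \cite{DMVZ}.

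\subsection*{Organization of the paper}
Section \ref{sec:outline} states the ingredients, and Section \ref{sec:conditions} defines the pseudorandomness conditions. The majorants are built in Section \ref{sec:sieve}, and the long cycles are estimated in Section \ref{sec:trace}. Theorem \ref{thm:transfer} is proved in Section \ref{sec:transfer}, and Theorems \ref{thm:main} and \ref{thm:sparse} in Section \ref{sec:final}.

\section{Proof outline}\label{sec:outline}

\subsection{Notation and conventions}
Throughout, $N$ is a large prime, $G=\Z/N\Z$ is identified with $[N]$ when convenient, and
\[
K=(\log N)^5,\qquad \gamma=\exp(-(\log N)^{2/3}).
\]
Implied constants may depend on $k$ and $C_0$. Functions are real-valued. We write $\E$ for an average over variables in $G$, and $\EE,\PP$ for expectation and probability over any other randomness. Inner products, $L^p$ norms and Gowers norms are normalized, and $\|h\|_\tau=(\E\tau h^2)^{1/2}$ for a weight $\tau\ge0$. For a tuple $\ve f=(f_j)$ put
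\[
\Lambda(\ve f)=\E_{n,d}\prod_{j=1}^kf_j(n+jd),\qquad
\CD_i(\ve f)(n)=\E_d\prod_{j\ne i}f_j(n+(j-i)d).
\]
Then $\Lambda(\ve f)=\langle f_i,\CD_i(\ve f)\rangle$. We abbreviate $\Lambda(f,\dots,f)$ to $\Lambda(f)$.

Following Zhao \cite{Zhao}, let $\CF$ be the convex hull of the functions
\[
n\mapsto\E_{y_1+\dots+y_{k-1}=n}\prod_{j=1}^{k-1}v_j(\ve y),
\]
where $v_j:G^{k-1}\to[-1,1]$ does not depend on $y_j$. Put $\|h\|_\square=\max_{\phi\in\CF}\langle h,\phi\rangle$. The class $\CF$ is compact and symmetric, and contains $\CD_i(\ve f)$ when all $|f_j|\le1$. It is closed under products, as one sees by writing the variable of the second factor as $\ve y+\ve t$ with $\sum t_j=0$. Also $\|h\|_\square\le\|h\|_1$, and repeated Cauchy--Schwarz gives $\|h\|_\square\le\|h\|_{U^{k-1}}$.

\subsection{The transference ingredients}
The first two ingredients are versions of standard lemmas.

\begin{lemma}[Dense model]\label{lem:model}
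Let $(\nu,\mu)$ be a modelling pair and $0\le f\le\nu$. There is $0\le g\le\mu$ such that $|\langle f-g,\phi\rangle|\ll(\log N)^{-1/4}$ for $\phi=1$ and for every $\phi=\CD_i(\ve h)$ with $i\in[k]$ and $|h_j|\le\mu$.
\end{lemma}

\begin{lemma}[Densification]\label{lem:dens}
Let $\sigma,\tau\ge0$ and $h$ be functions on $G$, and let $i\in[k]$, $C\ge1$ and $0<\eps\le1$. Call $\ve h$ admissible if $h_i=h$ and each other entry satisfies $|h_j|\le\sigma$ or $|h_j|\le\tau$. Suppose that for every admissible $\ve h$ and every $j\ne i$, with $F=\CD_j(\ve h)$, we have:
\begin{enumerate}
\item[(a)] $\langle\sigma,|F|\rangle\le C(\|F\|_\tau+\eps)$;
\item[(b)] $\|F1_{|F|>C}\|_\tau\le C\eps$;
\item[(c)] $|\Lambda(\ve h)|\le C\eps$ if $|h_l|\le\tau$ for all $l\ne i$.
\end{enumerate}
Then $|\Lambda(\ve h)|\ll_C\eps^{2^{1-k}}$ for every admissible $\ve h$.
\end{lemma}

The difficulty lies in (a). Used alone, the majorant $\omega$ gives it with a constant that grows with $K$. The next proposition combines the two majorants to remove this growth.

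\begin{proposition}\label{prop:key}
Assume the hypotheses of Theorem \ref{thm:transfer}. If $F=\CD_i(\ve h)$ with $|h_j|\le K(1+\omega)$ for all $j\ne i$, then
\[
\langle f,|F|\rangle\ll\|F\|_\mu+K^{-1}.
\]
\end{proposition}

\subsection{The pseudorandom estimates and the prime majorants}
Call a random set $S\subset G$ \emph{nearly independent of density $1/P$} if
\[
\big|P^{|T|}\,\PP(T\subset S)-1\big|\le N^{-5}\qquad\text{for all }T\subset G\text{ with }|T|\le\log N.
\]

\begin{proposition}\label{prop:trace}
Let $S$ be nearly independent of density $1/P$. Suppose that $N\ge QP^B$, where $(\log N)^{10}\le Q\le P$, and put $\eta=Q^{-1/(k2^{k+1})}$. With probability $1-O(\eta)$, the function $\omega=P1_S$ is a counting majorant of level $\eta$.
\end{proposition}

We apply this to the primes in a random short interval. For large $X$ put $u=\log\log X$, and choose a prime $N$ with
\begin{equation}\label{eq:N}
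\tfrac12(\log X)^Bu^{C_k-1}\le N\le(\log X)^Bu^{C_k-1}.
\end{equation}
Thus $\log N\sim Bu$. Let $k\le w\le N$, let $W\le u$ be a positive integer with no prime factor above $w$, and let $0\le r<W$. Choose an integer $x\in[-N,X/W]$ uniformly at random, and set
\[
\hat n=W(x+n)+r\qquad(n\in[N]).
\]
For a set $\CQ$ of primes, let $V(\CQ)=\prod_{q\in\CQ}(1-1/q)$, and let $S(\CQ)\subset G$ consist of those $n$ for which $\hat n$ has no prime factor in $\CQ$. Finally put
\[
\CQ_0=\CP\cap(w,N^6],\qquad \mu_0=V(\CQ_0)^{-1}1_{S(\CQ_0)},\qquad \mu=\mu_01_{[1,N/2]}.
\]
By Mertens' theorem $V(\CQ_0)\asymp\log w/\log N$, so $\mu_0\ll\log N$.

\begin{proposition}\label{prop:majorant}
There are constants $0<c_0\le1\le C_0$ depending only on $k$, non-negative functions $\nu,\omega$ depending on $x$, and an event $\CG$, with the following properties.
\begin{enumerate}
\item If $n\le N/2$ and $\hat n$ is a prime above $X^{1/2}$, then $\min(\nu(n),K\omega(n))\ge c_0\log X/\log w$.
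\item On $\CG$, the functions $\nu,\mu,\omega$ satisfy the hypotheses of Theorem \ref{thm:transfer}.
\item $\EE(1_{\CG^c}\,\E\nu)\ll1/\log N$.
\end{enumerate}
\end{proposition}

After these steps it remains to count progressions in functions bounded by $\mu_0$.

\section{The pseudorandomness conditions}\label{sec:conditions}

The first definition is the cyclic form of the hypotheses of \cite[Lemma 2.2]{Shao26}.

\begin{definition}
A function $\omega\ge0$ is a \emph{counting majorant of level $\eta$} if, for each $i\in[k]$:
\begin{enumerate}
\item[(C1)] $\|\CD_i((\omega_j))-1\|_2\le\eta$ whenever all $\omega_j\in\{1,\omega\}$;
\item[(C2)] $|\langle\omega-1,\CD_i(\ve f^0)\CD_i(\ve f^1)\rangle|\le\eta$ whenever all $|f^0_j|,|f^1_j|\le1+\omega$.
\end{enumerate}
\end{definition}

\begin{definition}
Functions $\nu,\mu\ge0$ with $\supp\nu\subset\supp\mu$ form a \emph{modelling pair with constant $C_0$} if, for each $i\in[k]$:
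\begin{enumerate}
\item[(M1)] $\mu\le K$, $\E\mu\le C_0$, and $\CD_i(\mu,\dots,\mu)\le C_0$ on $\supp\mu$;
\item[(M2)] $\|\nu-\mu\|_{U^{k-1}}\le\gamma$, and $\|\CD_i((\nu_j))-\CD_i(\mu,\dots,\mu)\|_2\le\gamma$ whenever all $\nu_j\in\{\mu,\nu\}$.
\end{enumerate}
\end{definition}

\subsection*{The linear forms}
Let $\psi_j=\sum_{l=1}^k(j-l)x_l$ for $j\in[k]$. Given $E\subset[k]$, replace each variable $x_l$ with $l\in E$ by two copies $x_l^0,x_l^1$. Let $\Psi_j(E)$ be the set of the $2^{|E\setminus\{j\}|}$ forms obtained from $\psi_j$ by choosing one copy of each such variable.

Suppose that $E=[k]\setminus\{a,b\}$ with $a\ne b$, and write $\theta=(x_l^0,x_l^1)_{l\in E}$. Two forms in the same set $\Psi_j(E)$ differ by a form in $\theta$ alone. As in \cite{Shao26}, we call $\theta$ \emph{good} if none of these differences vanishes at $\theta$, and \emph{bad} otherwise.

\subsection*{Repeated values}
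The \emph{excess} of a list of points is its length minus the number of distinct points in it. For a system $\Psi$ of linear forms, let $e(\ve z)$ be the excess of $(\psi(\ve z))_{\psi\in\Psi}$.

\begin{lemma}\label{lem:excess}
Let $P\ge1$ and $N\ge P^B$. Then $\E_{\ve z}1_{e(\ve z)>0}P^{e(\ve z)}\ll1/P$ for each of the following systems:
\begin{enumerate}
\item[(i)] the $2^{k-1}$ forms in the definition of the $U^{k-1}$ norm;
\item[(ii)] the forms $n+(j-i)d_0$ and $n+(j-i)d_1$ with $j\ne i$, for a fixed $i$;
\item[(iii)] $\bigcup_j\Psi_j([k]\setminus\{a,b\})$, provided that the factor $1_{\theta\text{ bad}}$ is inserted in the average.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the span of the differences $\psi-\psi'$ that vanish at $\ve z$. There are $O(1)$ possibilities for $U$, and each has probability at most $N^{-\dim U}$. Each system has fewer than $2B$ forms, so $\dim U\ge2$ contributes $O(P^{2B-1}N^{-2})=O(1/P)$. It suffices to show that $e\le B-1$ when $\dim U=1$.

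In that case, forms with a common value lie on an affine line. No three vertices of a cube are collinear, so in (i) we have $e\le|\Psi|/2<B$. In (iii), the space $U$ is spanned by a form in $\theta$ alone. Forms with a common value then have the same coefficient of $x_a$, so they belong to the same cube $\Psi_j$, and again $e\le|\Psi|/2<B$. In (ii), the differences span a plane, so at least two values occur and $e\le2k-4\le B-1$.
\end{proof}

\section{The majorants for the primes}\label{sec:sieve}

This section proves Proposition \ref{prop:majorant}.

\subsection{Comparison with independent residues}
For a periodic function $Z$ of $x$, let $\EE^*Z$ be its mean over a period, and define $\PP^*$ accordingly. Under $\PP^*$ the residues of $x$ modulo distinct primes are independent. Let $\len Z$ be the least value of $\sum|c_s|$ over all expressions $Z=\sum c_s1_{R_s}$ with residue classes $R_s$. This quantity is submultiplicative, and
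\begin{equation}\label{eq:len}
|\EE Z-\EE^*Z|\le(W/X)\len Z.
\end{equation}

\begin{lemma}\label{lem:brun}
Let $\CQ\subset\CP\cap(w,y]$ with $w<y\le X$, let $T\subset G$ be non-empty, and let $J\ge10u|T|$ be an integer. If $Z\ge0$ has a period with no prime factor in $\CQ$, then
\[
\big|\EE(1_{T\subset S(\CQ)}Z)-\PP^*(T\subset S(\CQ))\,\EE^*Z\big|\le2e^{-J}\EE^*Z+2(|T|y)^J(W/X)\len Z.
\]
\end{lemma}

\begin{proof}
Let $Y$ count the primes $q\in\CQ$ that divide $\hat n$ for some $n\in T$. Bonferroni's inequalities give
\[
\Big|1_{Y=0}-\sum_{j<J}(-1)^j\binom Yj\Big|\le\binom YJ.
\]
We have $\len\binom Yj\le(|T|y)^j$ and $\EE^*\binom YJ\le(u|T|)^J/J!\le e^{-J}$. Multiply by $Z$ and apply \eqref{eq:len}, noting that $Y$ and $Z$ are independent under $\PP^*$.
\end{proof}

Take $\CQ=\CQ_0$ and $J=\lceil\sqrt{\log X}\rceil$. For $|T|\le(\log X)^{1/3}$ and $Z$ as in the lemma with $\len Z\le X^{1/2}$, we obtain
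\begin{equation}\label{eq:small}
\EE(1_{T\subset S(\CQ_0)}Z)=\PP^*(T\subset S(\CQ_0))\,\EE^*Z+O\big(e^{-\sqrt{\log X}}(1+\EE^*Z)\big).
\end{equation}

We also need a coupling bound. If two random vectors $\ve v,\ve v'\in\{0,1\}^t$ have the same one-dimensional marginals, their total variation distance is at most an absolute constant times
\begin{equation}\label{eq:tv}
\sum_{s<s'}\big(\PP(v_s=v_{s'}=1)+\PP(v'_s=v'_{s'}=1)\big).
\end{equation}
Indeed, \eqref{eq:tv} bounds the probability of having two or more non-zero entries, and $\ve v$ is the $s$th unit vector with probability $\PP(v_s=1)+O(\sum_{s'\ne s}\PP(v_s=v_{s'}=1))$.

\subsection{The counting majorant}
Let $\CQ_1=\CP\cap(N^6,X^{1/u^3}]$, $P=V(\CQ_1)^{-1}$ and $\omega=P1_{S(\CQ_1)}$. Then $P\asymp u^{-4}\log X$. In particular $K\omega(n)\ge\log X$ when $\hat n$ is a prime above $X^{1/2}$.

Let $|T|\le\log N$. The elements of $T$ are distinct modulo each $q\in\CQ_1$, so
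\[
\PP^*(T\subset S(\CQ_1))=\prod_{q\in\CQ_1}\Big(1-\frac{|T|}q\Big)=P^{-|T|}\big(1+O(|T|^2N^{-6})\big).
\]
By Lemma \ref{lem:brun} with $Z=1$ and $J=\lfloor u^3/2\rfloor$, passing from $\PP^*$ to $\PP$ costs $O(e^{-u^3/2})$. Since $P^{|T|}\le e^{O(u^2)}$, the set $S(\CQ_1)$ is nearly independent of density $1/P$.

Put $Q=(\log N)^{40k^24^k}$. By \eqref{eq:N} we have $Q\le P$ and $N\ge QP^B$ for large $X$. Proposition \ref{prop:trace} shows that $\omega$ is a counting majorant of level $K^{-k2^{k+2}}$ with probability $1-O(1/K)$.

\subsection{The modelling pair}
We use the weights of the Brun--Hooley sieve \cite{FH}. Let $y=X^{1/(40B)}$ and $\CQ_2=\CP\cap(N^6,y]$. For $j\ge1$, let $Y_j(n)$ count the primes in $I_j=\CQ_2\cap(y^{2^{-j}},y^{2^{1-j}}]$ that divide $\hat n$. Put
\[
\lambda_0(n)=\prod_{j\ge1}\ \sum_{s=0}^{2j}(-1)^s\binom{Y_j(n)}s.
\]
The $j$th factor is $1$ if $Y_j=0$, and is $\binom{Y_j-1}{2j}$ otherwise. In the second case it lies in $[0,2^{Y_j}]$ and vanishes unless $Y_j>2j$. Also
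\[
\len\lambda_0(n)\le\prod_j(1+|I_j|)^{2j}\le y^8.
\]
As $\sum_{q\in I_j}1/q\le1$, the $t$th power of the $j$th factor has $\EE^*$-mean at most
\[
V(I_j)+4^{-j}\EE^*2^{(t+1)Y_j}=V(I_j)\big(1+O_t(4^{-j})\big).
\]
Hence $\EE^*\lambda_0(n)^t\asymp_tV(\CQ_2)\asymp\log N/\log X$ for each fixed $t\ge1$. Define
\[
\lambda(n)=\lambda_0(n)/\EE^*\lambda_0(n),\qquad \nu=\mu\lambda.
\]
Then $\EE^*\lambda(n)=1$ and $\EE^*\lambda(n)^t\ll_t(\log X)^{t-1}$. If $n\le N/2$ and $\hat n$ is a prime above $X^{1/2}$, then $\nu(n)\gg\log X/\log w$. This proves part (1).

We check (M1) for every $x$. The upper bound sieve \cite[Theorem 2.2]{HR} says the following: if $\kappa\le k-1$ residue classes modulo each prime $q\in(w,N]$ are removed from $[-N,N]$, the number of integers remaining is
\[
\ll N\prod_{w<q\le N}(1-\kappa/q)\ll NV(\CQ_0)^\kappa.
\]
The case $\kappa=1$ gives $\E\mu\ll1$. Now let $n\in\supp\mu$. A progression modulo $N$ with all terms in $[1,N/2]$ is a progression of integers. For $q\in\CQ_0$ we have $q>k$ and $q\nmid W\hat n$, so the conditions $q\nmid\hat n+W(j-i)d$ with $j\ne i$ exclude exactly $k-1$ classes of $d$. Therefore $\CD_i(\mu,\dots,\mu)(n)\ll1$.

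For (M2), take points $n_1,\dots,n_t$ with $t\le2B$ and excess $e$, and let $Z=\prod_s\lambda(n_s)$. Then $\len Z\le X^{1/2}$. For $q\in\CQ_2$, the events $q\mid\hat n$ at distinct points are disjoint. Apply \eqref{eq:tv} to each $q$. Under $\PP^*$, the values of $\lambda$ at the distinct points can thus be coupled to independent copies, with failure probability $O(N^{-6})$. By the Cauchy--Schwarz and H\"older inequalities, this changes $\EE^*Z$ by
\[
O\big(N^{-3}(\log X)^{2B}\big)=O(1/N).
\]
So $\EE^*Z\ll(\log X)^e$, and $\EE^*Z=1+O(1/N)$ if $e=0$. By \eqref{eq:small}, for any $\nu_s\in\{\mu,\nu\}$,
\begin{align*}
\EE\prod_s\nu_s(n_s)&\ll u^{2B}(\log X)^e,\\
\EE\prod_s\nu_s(n_s)&=\EE^*\prod_s\mu(n_s)+O(u^{2B}/N)\qquad\text{if }e=0.
\end{align*}
Expand the two norms in (M2). The main terms with $e=0$ cancel, and Lemma \ref{lem:excess}(i),(ii), with $\log X$ in place of $P$, bounds the rest. This gives
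\[
\EE\|\nu-\mu\|_{U^{k-1}}^{2^{k-1}}+\EE\|\CD_i((\nu_j))-\CD_i(\mu,\dots,\mu)\|_2^2\ll u^{2B}/\log X.
\]
Since $\gamma=(\log X)^{-o(1)}$, condition (M2) fails with probability $O((\log X)^{-1/2})$.

Let $\CG$ be the event that (M2) holds and $\omega$ is a counting majorant of the required level. Then part (2) holds and $\PP(\CG^c)\ll1/K$. Part (3) follows from $\E\nu\le C_0+\|\nu-\mu\|_{U^{k-1}}$ and the last display. \qed

\section{Proof of Proposition \ref{prop:trace}}\label{sec:trace}

\subsection{Moment estimates}
Put $\xi=(1+\omega)/2$. Let $n_1,\dots,n_t$ have excess $e$, where $t\le\log N$, and let $\zeta_s\in\{1,\omega,\xi,\omega-1\}$. Since $|\zeta_s|\le1+\omega\le2P$,
\begin{equation}\label{eq:mom}
\EE\prod_s|\zeta_s(n_s)|\le2^{t+1}P^e.
\end{equation}
Expand $\prod_s\zeta_s(n_s)$ as a polynomial in the indicators $1_S(n_s)$. Its coefficients are dominated by those of $\prod_s(1+\omega(n_s))$. Its expectation is therefore within $2^tP^eN^{-5}$ of the value for a fully independent set. In particular,
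\begin{equation}\label{eq:cancel}
\Big|\EE\prod_s\zeta_s(n_s)\Big|\le2^tP^eN^{-5}
\end{equation}
if some factor $\omega-1$ is evaluated at a point that occurs only once.

These estimates and Lemma \ref{lem:excess}(i),(ii) give
\[
\EE\|\omega-1\|_{U^{k-1}}^{2^{k-1}}+\EE\|\CD_i((\omega_j))-1\|_2^2\ll1/P.
\]
Outside an event of probability $O(\eta)$, condition (C1) holds and $\|\xi\|_{U^{k-1}}\le2$. It remains to prove (C2).

\subsection{Reduction to a bilinear average}
This step follows \cite[Section 5]{Shao26}. Assume that $\|\xi\|_{U^{k-1}}\le2$. Fix distinct $i,a,b\in[k]$, and let $I$ be the inner product in (C2). For $i\in E\subset[k]\setminus\{a,b\}$ define
\[
J_E=\E\prod_{\psi\in\Psi_i(E)}(\omega-1)(\psi)\prod_{j\in E\setminus\{i\}}\ \prod_{\psi\in\Psi_j(E)}\xi(\psi)\ \prod_{j\notin E}\ \prod_{\psi\in\Psi_j(E)}f_\psi(\psi).
\]
Here $f_\psi$ is $f_j^0/2$ or $f_j^1/2$ according as $\psi$ involves $x_i^0$ or $x_i^1$, so $|f_\psi|\le\xi$. The identity $\psi_j=\psi_i+(j-i)\sum_lx_l$ shows that $I=4^{k-1}J_{\{i\}}$.

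If $l\notin E\cup\{a,b\}$, the forms that do not involve $x_l$ are exactly those in $\Psi_l(E)$. Cauchy--Schwarz with the weight $\prod_{\psi\in\Psi_l(E)}\xi(\psi)$ gives
\[
J_E^2\le\|\xi\|_{U^{|E|}}^{2^{|E|}}\,J_{E\cup\{l\}}\ll J_{E\cup\{l\}}.
\]
From now on let $E=[k]\setminus\{a,b\}$. We have shown that $|I|^{2^{k-3}}\ll|J_E|$.

For fixed $\theta$, let $\kappa_\theta(x_b,x_a)$ be the product of the factors in $J_E$ indexed by $j\in E$, including $j=i$. Put
\[
\alpha_\theta(x_b)=\prod_{\psi\in\Psi_a(E)}\xi(\psi),\qquad\beta_\theta(x_a)=\prod_{\psi\in\Psi_b(E)}\xi(\psi),
\]
and let $M_\theta$ be the $N\times N$ matrix with entries $N^{-1}\sqrt{\alpha_\theta(x_b)\beta_\theta(x_a)}\,\kappa_\theta(x_b,x_a)$. The average over $x_a,x_b$ in $J_E$ is at most $\|M_\theta\|_{\rm op}(\E\alpha_\theta\,\E\beta_\theta)^{1/2}$ in absolute value. Moreover,
\[
\E_\theta(\E\alpha_\theta)^2=\E_\theta(\E\beta_\theta)^2=\|\xi\|_{U^{k-1}}^{2^{k-1}}\ll1.
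\]
For bad $\theta$ we simply use $|\omega-1|\le2\xi$. Hence
\begin{equation}\label{eq:reduction}
|I|^{2^{k-3}}\ll Z_1+Z_2^{1/2},
\end{equation}
where
\[
Z_1=\E\,1_{\theta\text{ bad}}\prod_j\prod_{\psi\in\Psi_j(E)}\xi(\psi),\qquad Z_2=\E_\theta1_{\theta\text{ good}}\|M_\theta\|_{\rm op}^2.
\]
Neither quantity depends on $\ve f^0$ or $\ve f^1$. We estimate their unconditional expectations. By \eqref{eq:mom} and Lemma \ref{lem:excess}(iii), $\EE Z_1\ll1/P$.

\subsection{Long cycles}
Fix a good $\theta$ and put $m=4k\lceil\log N/\log Q\rceil$. For large $N$,
\begin{equation}\label{eq:m}
N\le Q^{m/(4k)}\le N^2,\qquad 2mB^2\le\log N\le Q^{1/10}.
\end{equation}
We use $\|M_\theta\|_{\rm op}^{2m}\le\operatorname{tr}(M_\theta M_\theta^*)^m$. The trace is an average over cycles $z_1,\dots,z_{2m}\in G$, whose vertices play the roles of $x_b$ and $x_a$ alternately. Each vertex carries a factor $\alpha_\theta$ or $\beta_\theta$, which involves $2^{k-2}$ forms. Each edge carries a factor $\kappa_\theta$, which involves $(k-2)2^{k-3}$ forms. Of these, $2^{k-3}$ are arguments of $\omega-1$.

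Let block $s$ consist of the forms at the vertex $z_s$ and on the edge $z_{s-1}z_s$, with $z_0=z_{2m}$. Each block has exactly $B$ forms. Call an index $s\ge2$ \emph{repetitive} if a form in block $s$ takes the same value as another form in one of the blocks $2,\dots,s$.

Fix $z_1,\dots,z_{s-1}$. The forms in blocks $2,\dots,s-1$ are then constant, while every form in block $s$ has a non-zero coefficient of $z_s$. Two forms in block $s$ with different indices $j$ have different coefficients of $z_s$. Two with the same index differ by a non-zero constant, because $\theta$ is good. So at most $2mB^2$ values of $z_s$ make $s$ repetitive. It follows that the proportion of cycles with exactly $t$ repetitive indices is at most
\[
\binom{2m}t\Big(\frac{2mB^2}N\Big)^t\le\binom{2m}tP^{-Bt}Q^{-9t/10}.
\]

For such a cycle, the forms in the $2m-1-t$ non-repetitive blocks with $s\ge2$ take distinct values. The excess is therefore at most $B(t+1)$, and at most $2B(t+1)$ forms share their value with another form. If $t<m/k-1$, this is less than the number $2m\cdot2^{k-3}$ of factors $\omega-1$, so \eqref{eq:cancel} applies. For larger $t$ we use \eqref{eq:mom}. Summing over $t$, we get
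\[
\EE\operatorname{tr}(M_\theta M_\theta^*)^m\le2^{2mB+2m+1}P^B\big(N^{-5}+Q^{1-9m/(10k)}\big)\le e^{O(m)}Q^{-m/(2k)},
\]
where the last step uses $QP^B\le N$ and \eqref{eq:m}.

Jensen's inequality now gives $\EE Z_2\ll Q^{-1/(2k)}$. By Markov's inequality, $Z_1+Z_2^{1/2}\le Q^{-1/(8k)}$ outside an event of probability $O(Q^{-1/(8k)})=O(\eta)$. Then \eqref{eq:reduction} gives $|I|\ll Q^{-1/(k2^k)}=\eta^2$. A union bound over $i$ proves (C2) for large $N$. \qed

\section{The transference argument}\label{sec:transfer}

\subsection{The dense model: Proof of Lemma \ref{lem:model}}
Let $\Phi$ be the convex hull of the test functions in the statement and their negatives. Then $\Phi\subset K^{k-1}\CF$, and by (M1) each $\phi\in\Phi$ is bounded by $C_0$ on $\supp\mu$. Write $\phi_+=\max(\phi,0)$. The minimax theorem gives
\begin{equation}\label{eq:minimax}
\min_{0\le g\le\mu}\max_{\phi\in\Phi}\langle f-g,\phi\rangle=\max_{\phi\in\Phi}\big(\langle f,\phi\rangle-\langle\mu,\phi_+\rangle\big)\le\max_{\phi\in\Phi}\langle\nu-\mu,\phi_+\rangle.
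\end{equation}
The Bernstein polynomial of degree $D$ approximates $t\mapsto t_+$ on $[-C_0,C_0]$ with error $O(D^{-1/2})$, and its coefficients are $e^{O(D)}$. Since $\CF$ is closed under products, $|\langle\nu-\mu,\phi^s\rangle|\le K^{(k-1)s}\gamma$ for $s\ge0$. Also $\E\nu\le C_0+\gamma$. So \eqref{eq:minimax} is $O(D^{-1/2}+e^{O(D)}K^{kD}\gamma)$. Take $D=\lfloor(\log N)^{1/2}\rfloor$. \qed

\subsection{Densification: Proof of Lemma \ref{lem:dens}}
Let $L_t$ be the supremum of $|\Lambda(\ve h)|$ over admissible tuples in which $|h_j|\le\tau$ fails for at most $t$ indices $j\ne i$. By (c), $L_0\le C\eps$. Take such a tuple with a failure at $j$, and let $F=\CD_j(\ve h)$. By (a), $|\Lambda(\ve h)|\le C(\|F\|_\tau+\eps)$. Replacing $h_j$ by $C^{-1}\tau F1_{|F|\le C}$ gives an admissible tuple with one failure fewer. Hence (b) gives
\[
\|F\|_\tau^2\le CL_{t-1}+C^2\eps^2.
\]
Thus $L_t\le\max\big(L_{t-1},O_C(L_{t-1}^{1/2}+\eps)\big)$, and $k-1$ steps complete the proof. \qed

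\subsection{Combining the majorants: Proof of Proposition \ref{prop:key}}
We need a generalized von Neumann inequality in which the pointwise size of one function affects only the error term.

\begin{lemma}\label{lem:gvn}
Let $\omega$ be a counting majorant of level $\eta$, and let $R\ge1$ and $0<\eps\le1$ satisfy $R^2\eta^{1/2}\le\eps$. Suppose that
\[
|h_i|\le R(1+\omega),\qquad\|h_i\|_1\le1,\qquad\|h_i\|_\square\le\eps,
\]
and that $|h_j|\le1+\omega$ for $j\ne i$. Then $|\Lambda(\ve h)|\ll\eps^{2^{1-k}}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dens} with $\sigma=1+\omega$ and $\tau=1$. Condition (c) follows from $\|h_i\|_\square\le\eps$. By (C2) we have $\E\omega\le2$, and for $F$ as in that lemma,
\[
\langle1+\omega,|F|\rangle^2\le3\langle1+\omega,F^2\rangle\le6\|F\|_2^2+3R^2\eta.
\]
This gives (a).

For (b), let $\overline F\ge|F|$ be the dual function $\CD_j$ formed with $|h_i|$ in position $i$ and $1+\omega$ in the other positions. Test $\overline F$ against a $1$-bounded function, and replace the factors $1+\omega$ by $2$ one at a time. By (C2) with $\ve f^1=(1,\dots,1)$, each replacement costs $O(R\eta)$. Therefore
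\[
\big\|\overline F-2^{k-2}\|h_i\|_1\big\|_1\ll R\eta,
\]
and $\overline F>2^{k-1}$ only on a set of density $O(R\eta)$. By (C1) we also have $\overline F\le R(2^{k-1}+\rho)$ for some $\rho$ with $\|\rho\|_2\ll\eta$. Hence $\|F1_{|F|>2^{k-1}}\|_2\ll R(R\eta)^{1/2}+R\eta\ll\eps$.
\end{proof}

We now prove Proposition \ref{prop:key}. Put $h=f\operatorname{sgn}F$ and $s=(\E\nu)^{1/2}\ll1$.

First we use $\nu$ to build a signed model for $h$. For $\phi\in\CF$ we have $\phi^2\in\CF$, so
\[
\langle h,\phi\rangle\le s\langle\nu,\phi^2\rangle^{1/2}\le s\|\phi\|_\mu+s\gamma^{1/2}.
\]
By the minimax theorem there is a function $v$ with $\|v\|_\mu\le s$ and $\|h-\mu v\|_\square\le s\gamma^{1/2}$. Set
\[
R=K^{k2^{k-1}},\qquad v'=v1_{|v|\le R},\qquad h'=h-\mu v'.
\]
Since $\|\mu(v-v')\|_1\le s^2/R$, we have
\[
|h'|\le KR(1+\omega),\qquad\|h'\|_1\ll1,\qquad\|h'\|_\square\ll1/R.
\]

Next we use $\omega$ to discard $h'$. The level of $\omega$ is $\eta=R^{-8}$, so $(KR)^2\eta^{1/2}\le1/R$. Apply Lemma \ref{lem:gvn}, with parameters $KR$ and $\eps=1/R$, to a constant multiple of $h'$ and the functions $h_j/K$. It gives
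\[
|\langle h',F\rangle|\ll K^{k-1}R^{-2^{1-k}}=K^{-1}.
\]
Consequently $\langle f,|F|\rangle=\langle\mu v',F\rangle+\langle h',F\rangle\le s\|F\|_\mu+O(K^{-1})$. \qed

\subsection{Proof of Theorem \ref{thm:transfer}}
Take $g$ from Lemma \ref{lem:model}. The difference $\Lambda(f)-\Lambda(g)$ is a sum of $k$ terms $\Lambda(g,\dots,g,f-g,f,\dots,f)$. We apply Lemma \ref{lem:dens} to each, with
\[
h=f-g,\qquad\sigma=f,\qquad\tau=\mu,\qquad\eps=(\log N)^{-1/4}.
\]
All entries of an admissible tuple are bounded by $K(1+\omega)$, so Proposition \ref{prop:key} gives (a). Lemma \ref{lem:model} gives (c). Since $|h|\le\nu+\mu$ and $f\le\nu$, conditions (M1) and (M2) give $|F|\le2C_0+\rho$ on $\supp\mu$, for some $\rho\ge0$ with $\|\rho\|_2\le2\gamma$. Hence $\|F1_{|F|>4C_0}\|_\mu\le4K^{1/2}\gamma$, which gives (b). Each term is therefore $O(\eps^{2^{1-k}})$, as required. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sparse}}\label{sec:final}

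\subsection{A common reduction}
We use the setting of Proposition \ref{prop:majorant}. In both proofs we shall choose $w$ and $W$ so that
\[
\alpha:=\frac{\delta W}{\varphi(W)\log w}\ge(\log N)^{-o(1)}.
\]
Choose $r$ so that the set $A'$ of elements of $A$ above $X^{1/2}$ and congruent to $r$ modulo $W$ has size at least $\delta X/(2\varphi(W)\log X)$. Define
\[
f(n)=c_0\frac{\log X}{\log w}\,1_{n\le N/2}\,1_{\hat n\in A'}.
\]
Then $0\le f\le\min(\nu,K\omega)$ and $\EE\,\E f\gg\alpha$. On $\CG$, let $g$ be given by Theorem \ref{thm:transfer}, and elsewhere put $g=0$. By Proposition \ref{prop:majorant}(3),
\begin{equation}\label{eq:mean}
0\le g\le\mu_0,\qquad\E g\le C_0,\qquad\EE\,\E g\gg\alpha.
\end{equation}

It suffices to prove that
\begin{equation}\label{eq:goal}
\EE\Lambda(g)\ge(\log N)^{-o(1)}.
\end{equation}
Indeed, Theorem \ref{thm:transfer} then gives $\Lambda(f)\ge(\log N)^{-o(1)}$ for some $x\in\CG$. The terms with $d=0$ contribute at most $(\log X)^{k-1}\E\nu/N\ll1/\log X$. So $\supp f$ contains a non-trivial $k$-AP modulo $N$. It lies in $[1,N/2]$, and is thus a progression of integers. Its image under $n\mapsto\hat n$ is a $k$-AP in $A$ with common difference at most $WN\le(\log X)^Bu^{C_k}$.

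\subsection{Fixed density: Proof of Theorem \ref{thm:main}}
Let $w$ be a large constant depending on $k$ and $\delta$, and let $W=\prod_{q\le w}q$. By Mertens' theorem $\alpha\asymp\delta$, uniformly in $w$.

We use the relative Szemer\'edi theorem of \cite{CFZ} in the following finitary form. For each $\beta>0$ there is $c=c(k,\beta)>0$ with this property. If $N$ is large and $\mu_0\ge0$ satisfies
\begin{equation}\label{eq:lfc}
\Big|\E\prod_{\psi\in\Psi}\mu_0(\psi)-1\Big|\le c\qquad\text{for all }\Psi\subset\bigcup_j\Psi_j([k]),
\end{equation}
then $\Lambda(g)\ge c$ whenever $0\le g\le\mu_0$ and $\E g\ge\beta$.

By \eqref{eq:mean}, there is $\beta\gg\delta$ such that $\E g\ge\beta$ with probability at least $2\beta$. So \eqref{eq:goal} follows if \eqref{eq:lfc} fails with probability at most $\beta$.

Let $t\le k2^k$, and let $n_1,\dots,n_t$ occupy $r_q$ residue classes modulo $q$. By \eqref{eq:small}, up to an error $o(1)$, the expectation $\EE\prod_s\mu_0(n_s)$ equals
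\[
\prod_{q\in\CQ_0}\Big(1-\frac{r_q}q\Big)\Big(1-\frac1q\Big)^{-t}=\Big(1+O\Big(\frac1w\Big)\Big)\exp\Big(\sum_{q\in\CQ_0}\frac{t-r_q}q\Big).
\]
Here $0\le t-r_q\le\#\{s<s':q\mid n_s-n_{s'}\}$. Suppose that the $n_s$ are uniform in $G$ and pairwise independent. By H\"older's inequality, the mean of the exponential lies between $1$ and
\[
\E_{n,n'}\prod_{q\in\CQ_0,\ q\mid n-n'}\Big(1+\frac{2t^2}q\Big)\le\prod_{q>w}\Big(1+\frac{2t^2}{q^2}\Big)+\frac{(\log N)^{O(1)}}N.
\]
For the last bound we used that $n-n'$ is a non-zero multiple of a given integer $D$ with probability at most $1/D$. Thus $\EE\,\E\prod_s\mu_0(n_s)=1+O(1/w)+o(1)$.

The forms in \eqref{eq:lfc} involve distinct sets of variables, so their values are pairwise independent. The same holds for two copies of $\Psi$ in disjoint variables. Each average in \eqref{eq:lfc} therefore has first and second moments $1+O(1/w)+o(1)$. Chebyshev's inequality completes the proof once $w$ is large enough. \qed

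\subsection{Decaying density: Proof of Theorem \ref{thm:sparse}}
The modulus $W$ of the previous proof would now be too large, so we take $W=1$. Choose a prime $\ell\asymp(\log N)^{k2^k}$ and put $w=\ell^3$. Then $\alpha\asymp\delta/\log\log\log X$. We shall restrict $g$ to a random progression of length $\ell$, on which $\mu_0$ is close to fully independent.

Choose $n,d\in G$ uniformly and independently of $x$. Identify $\Z/\ell\Z$ with $[\ell]$, and define
\[
\wt\mu(s)=\mu_0(n+sd),\qquad\wt g(s)=g(n+sd)1_{s\le\ell/2}.
\]
We use the notation of Section \ref{sec:outline} on $\Z/\ell\Z$ as well. Every non-trivial progression in $[1,\ell/2]$ is mapped to a uniformly random progression in $G$. Hence
\begin{equation}\label{eq:sample}
\EE\,\E\wt g\gg\alpha,\qquad\EE\Lambda(\wt g)\le\EE\Lambda(g)+O\big((\log N)^k/\ell\big).
\end{equation}

We claim that $(\wt\mu(s))_s$ is within total variation distance $O(1/\ell)$ of a vector of independent variables with mean $1$ and values in $\{0,V(\CQ_0)^{-1}\}$. By inclusion--exclusion and \eqref{eq:small}, replacing $\PP$ by $\PP^*$ costs $O(4^\ell e^{-\sqrt{\log X}})=O(1/\ell)$. For fixed $n,d$, apply \eqref{eq:tv} to the divisibility indicators of each $q\in\CQ_0$. On average over $n,d$, two given points of the progression are congruent modulo $q$ with probability at most $1/q+1/N$. The total cost is therefore
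\[
\ll\ell^2\sum_{q\in\CQ_0}\frac1q\Big(\frac1q+\frac1N\Big)\ll\frac{\ell^2}w=\frac1\ell,
\]
which proves the claim.

Put $\Delta=\max_{\phi\in\CF}\langle\wt\mu-1,\phi_+\rangle$, so that $0\le\Delta\ll\log N$. Let $\epsilon(s)$ be independent random signs. The contraction principle \cite[Theorem 4.12]{LT}, for the map $t\mapsto t_+$, states that
\[
\EE\sup_{\ve t\in\mathcal T}\Big|\sum_s\epsilon(s)(t_s)_+\Big|\le2\,\EE\sup_{\ve t\in\mathcal T}\Big|\sum_s\epsilon(s)t_s\Big|
\]
for every bounded $\mathcal T\subset\mathbb R^\ell$. If the $\wt\mu(s)$ were the independent variables of the claim, symmetrization and this inequality would give
\[
\EE\Delta\le2\,\EE\max_{\phi\in\CF}|\langle\epsilon\wt\mu,\phi_+\rangle|\le4\,\EE\|\epsilon\wt\mu\|_{U^{k-1}}\ll\ell^{-2^{1-k}}\log N.
\]
The last step holds because only cubes with a repeated vertex survive the average over signs. By the claim, the actual $\wt\mu$ also satisfies $\EE\Delta\ll(\log N)^{1-2k}$.

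As in \eqref{eq:minimax}, there is $g_0:\Z/\ell\Z\to[0,1]$ with $\|\wt g-g_0\|_\square\le\Delta$. Telescoping gives $|\Lambda(\wt g)-\Lambda(g_0)|\ll(\log N)^{k-1}\Delta$. With \eqref{eq:sample}, we find $\beta\asymp\alpha$ such that
\begin{equation}\label{eq:g0}
\EE\,\E g_0\ge3\beta,\qquad\EE\Lambda(g)\ge\EE\Lambda(g_0)-O(1/\log N).
\end{equation}

By \cite[Theorem 1.1]{OAI}, there is $D_k\ge1$ such that every subset of $[L]$ of density at least $\beta$ contains a non-trivial $k$-AP whenever $\log L\ge D_k(2+\log(1/\beta))^{D_k}$. Take $c_k=1/(2D_k)$, and let $L$ be the least such integer. Then
\[
\log L+\log(1/\beta)\ll(\log\log\log X)^{1/2},
\]
so $L$ and $1/\beta$ are both $(\log N)^{o(1)}$. In particular $L<\ell$.

We finish with Varnavides' averaging argument. If $t_1,\dots,t_L\in[0,1]$ have mean at least $2\beta$, then at least $\beta L$ of them are at least $\beta$. So for all $t_1,\dots,t_L\in[0,1]$,
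\[
\sum_{\Pi}\prod_{s\in\Pi}t_s\ge\beta^k\Big(\frac1L\sum_st_s-2\beta\Big),
\]
where $\Pi$ runs over the non-trivial $k$-APs in $[L]$, of which there are at most $L^2$. Take $t_s=g_0(n'+sd')$ and average over $n',d'\in\Z/\ell\Z$. This gives $L^2\Lambda(g_0)\ge\beta^k(\E g_0-2\beta)$. By \eqref{eq:g0},
\[
\EE\Lambda(g)\ge\beta^{k+1}L^{-2}-O(1/\log N)=(\log N)^{-o(1)},
\]
which is \eqref{eq:goal}. \qed

\end{document}
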